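\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{\widehat{O}}

\begin{document}
\pagestyle{headings}
\title{Incremental Topological Ordering with\\ Almost Optimal Local Reordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized on-line algorithm that keeps an $n$-vertex directed graph
topologically ordered during $m$ arc additions and stops at the first cycle. The
algorithm is local: it rearranges only the part of the order between the ends of
the new arc. Its expected total time is
$n^{o(1)}(nm^{1/2}+\min\{m^{4/3},n^2\})$. The best previous bound for a local
algorithm is $O(\min\{m^{3/2},n^{5/2}\})$, which meets the $\Omega(nm^{1/2})$ lower
bound for such algorithms only when $m=O(n)$. Our bound meets it, up to the factor
$n^{o(1)}$, for all $m\le n^{6/5}$ and for $m=n^{2-o(1)}$. The main tool is an
auxiliary weak order in which an average pair of vertices changes sides only
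$n^{o(1)}$ times. We extend the algorithm to store the order as an explicit
numbering from $1$ to $n$, in $n^{2+o(1)}$ expected total time. This improves a bound
of $O(\min\{mn,n^{5/2}\})$, and among local algorithms it is optimal at every
density up to the factor $n^{o(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study two versions of the problem of keeping a growing directed graph in
topological order. In one the order is stored as a list. In the other every vertex
stores its rank. For both we ask how fast the order can be repaired if the repair
must stay between the ends of the arc that made it necessary.

A {\em topological order} lists the vertices so that each arc leads from an earlier
vertex to a later one. In the {\em incremental} problem we are given $n$ vertices,
in some initial order, and then $m$ distinct arcs, one at a time. After each arc we
must either restore topological order or report a cycle and stop. We assume that
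$m\ge n$. If a new arc $(v,w)$ has $w$ before $v$, its {\em affected region} is the
segment of the order from $w$ through $v$. An algorithm is {\em local} if it changes
the order only for such an arc, and then only by permuting the affected region. A
user of a local algorithm thus knows that no other vertex changes rank.

The early algorithms are all local. Among those that store a list, a line of work
starting with Alpern et al.~\cite{Alpern} led to the $O(m^{3/2})$ total time bound
of Haeupler, Sen, and Tarjan~\cite{HST}. They also proved that a local algorithm can
be forced to move $\Omega(nm^{1/2})$ vertices. Their upper and lower bounds agree
when $m=O(n)$ and differ by a factor of $m/n$ in general. Among the algorithms that
store ranks, that of Marchetti-Spaccamela et al.~\cite{MNR} takes $O(mn)$ time, that
of Ajwani et al.~\cite{AFM} takes $O(n^{2.75})$, and that of Kavitha and
Mathew~\cite{KM} takes $O(n^{5/2})$. Katriel~\cite{Katriel} proved a lower bound of
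$\Omega(n^2)$ for local algorithms that store ranks. The $O(m^{3/2})$ and
$O(n^{5/2})$ bounds appear together in \cite{HKMST}, and we know of no later
improvement for local algorithms.

Subsequent progress came from abandoning locality. Bender et al.~\cite{BFGT}
obtained $O(n^2\log n)$ time. Bernstein and Chechik~\cite{BC} obtained
$\widetilde O(mn^{1/2})$ expected time, and Bhattacharya and Kulkarni~\cite{BK}
obtained $\widetilde O(m^{4/3})$; the tilde hides polylogarithmic factors. None of
these algorithms stores ranks. Chen et al.~\cite{CKLMP} used an interior point method
to detect cycles in $m^{1+o(1)}$ time, without maintaining an order, and Kyng et
al.~\cite{KMPS} simplified and accelerated the underlying data structure.

We show that locality costs almost nothing beyond the known lower bound, in
comparison with the ordering algorithms of \cite{BFGT,BC,BK}. Let $\Oh$ hide a factor
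of $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$. Our algorithm for lists is local and
takes
\[
  \Oh\bigl(nm^{1/2}+\min\{m^{4/3},n^2\}\bigr)
\]
expected time. This is polynomially smaller than the earlier local bounds whenever
$m\ge n^{1+c}$ for a constant $c>0$. For $m\le n^{6/5}$ it lowers the amortized time
per arc from $O(m^{1/2})$ to $\Oh(n/m^{1/2})$, which is optimal up to the hidden
factor. Our algorithm for ranks is local and takes $\Oh(n^2)$ expected time, which is
optimal in the same sense for every $m$. Both algorithms are always correct. The time
bounds assume that the arc sequence is independent of the random choices.

We borrow the classification of vertices by sampled ancestors and descendants from
\cite{BC}, and its combination with bidirectional search from \cite{BK}. Recursive
classification by random pivots is also known \cite{CFKR,JLS}. Our contributions are a
way to use such a classification inside a local algorithm, and a way to make it stable
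enough for this use.

The remainder of the paper has six sections. Section~\ref{sec:guide} gives the local
method, which relies on an auxiliary labeling called a guide.
Section~\ref{sec:weights} proves a stability property of certain weights on an
undirected graph. Section~\ref{sec:sampling} uses the weights to construct a guide.
Section~\ref{sec:impl} implements it and derives the time bound for lists.
Section~\ref{sec:ranks} treats ranks. Section~\ref{sec:open} compares the results with
the lower bounds and says what remains unresolved.

\section{Topological Ordering via a Guide}\label{sec:guide}

We first dispose of cycles. The algorithm of \cite{BFGT} detects the first cycle in
$O(n^2\log n)$ total time, and that of \cite{BK} does so in
$\widetilde O(m^{4/3})$ expected total time. We pass each arc through the faster of
the two, using only its yes-or-no answer. From now on the graph is acyclic.

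A {\em guide} gives each vertex $x$ a label $\lambda(x)$ from a totally ordered set,
so that $\lambda(x)\le\lambda(y)$ for every arc $(x,y)$. All labels are equal
initially, and they are updated after each arc addition. A {\em class} is a maximal
set of vertices with the same label. An arc is {\em flat} if its ends are in the same
class. Every path between two vertices of a class consists of flat arcs.

The guide need not agree with our order. We use it to recognize sets of vertices that
can be moved without looking at their arcs. Two quantities measure its quality.
\begin{itemize}
\item The {\em drift} $I$ is the number of times, over all updates and all ordered
pairs $(x,y)$, that the inequality $\lambda(x)<\lambda(y)$ turns from false to true.
\item The {\em tie weight} $T$ is a sum over the pairs $(x,y)$ such that some addition
creates the first path from $x$ to $y$, and $\lambda(x)=\lambda(y)$ after the
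ensuing update. Such a pair contributes the product of the numbers of flat arcs
at $x$ and at $y$ at that time.
\end{itemize}

To add an arc $(v,w)$, first update the guide. If $v$ precedes $w$, do nothing more.
Otherwise let $\mu=\lambda(v)$, and split the affected region into sets $F$ and $B$ as
follows.

\medskip\noindent{\bf Case 1.} $\lambda(w)>\mu$: let $F$ consist of the vertices of the
region with labels greater than $\mu$, and let $B$ be the rest. Let
$X_0=Y_0=\emptyset$.

\medskip\noindent{\bf Case 2.} $\lambda(w)=\mu$: do an ordered bidirectional search, as
in \cite{Alpern,HST}, on the flat arcs only. Initially $w$ is the only {\em forward}
vertex and $v$ is the only {\em backward} vertex. Let $u$ be the earliest forward vertex
with an untraversed flat arc out, and let $z$ be the latest backward vertex with an
untraversed flat arc in. While both exist and $u$ precedes $z$, traverse one such arc
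at $u$, making its head forward, and one at $z$, making its tail backward.

When the search ends, choose a gap $g$ in the order. If $u$ is missing or follows $v$,
put $g$ just after $v$. Otherwise, if $z$ is missing or precedes $w$, put $g$ just before
$w$. Otherwise put $g$ just before $u$. Let $X_0$ be the set of forward vertices before
$g$, and $Y_0$ the set of backward vertices after $g$. Let $F$ consist of
\begin{itemize}
\item the vertices of the region with labels greater than $\mu$,
\item the vertices of $X_0$, and
\item the vertices of the region with label $\mu$ that follow $g$ and are not in $Y_0$.
\end{itemize}
Let $B$ be the rest of the region.

\medskip
In both cases, rearrange the region so that $B$ precedes $F$, keeping the order within
each set. To do so with few moves, let $f_1,f_2,\ldots$ be the vertices of $F$ from
first to last, and $b_1,b_2,\ldots$ those of $B$ from last to first. Find the largest
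$r$ such that $f_r$ precedes $b_r$. Let $X=\{f_1,\ldots,f_r\}$ and
$Y=\{b_1,\ldots,b_r\}$. Let $g'$ be the gap just after the later of $f_r$ and
$b_{r+1}$, or just after $f_r$ if there is no $b_{r+1}$. Move $Y$, followed by $X$,
into $g'$.

\begin{theorem}\label{thm:correct}
With any guide, the method is local and maintains a topological order.
\end{theorem}

\begin{proof}
We claim that $v\in B$, that $w\in F$, and that no arc leads from $F$ to $B$. This is
clear in Case~1. In Case~2, every forward vertex before $g$ has had all its flat arcs
out traversed. Old arcs lead forward in the order, so $X_0$ is the set of all vertices
of the class that precede $g$ and are reachable from $w$. Likewise $Y_0$ is the set of
all vertices of the class that follow $g$ and reach $v$. Acyclicity now gives $v\in B$
and $w\in F$. An arc $(x,y)$ from $F$ to $B$ would be an old arc with both labels equal
to $\mu$. If $y$ precedes $g$, then so does $x$; hence $x\in X_0$ and $y\in X_0$, a
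contradiction. If $y$ follows $g$, then $y\in Y_0$, so $x$ reaches $v$. Then
$x\notin X_0$ by acyclicity, and $x\in Y_0$ if $x$ follows $g$. Either way $x\notin F$.
This proves the claim, and so putting $B$ before $F$ gives a topological order.

Since $f_1=w$ and $b_1=v$, we have $r\ge1$. By the maximality of $r$, each of $f_r$ and
$b_{r+1}$ precedes each of $b_r$ and $f_{r+1}$, as far as these vertices exist. Thus $X$
is the part of $F$ before $g'$, and $Y$ is the part of $B$ after $g'$. The moves
therefore put all of $B$ before all of $F$. \qed
\end{proof}

\begin{lemma}\label{lem:time}
Suppose that the guide reports its label changes, lists the flat arcs at each vertex,
and allows labels to be compared in $\Oh(1)$ time. Apart from the time spent by the
guide, the method takes $\Oh(m+\sqrt{mI}+\sqrt{mT})$ time, plus $\Oh(1)$ per label
change.
\end{lemma}

\begin{proof}
Store the order in a balanced tree in which each node records the size and the minimum
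and maximum labels of its subtree. In $\Oh(1)$ time we can compare two positions, move
a vertex, change a label, or find the nearest vertex on either side of a gap whose label
is above or below a given value, strictly or weakly. Use heaps for the search. If the
search makes $q$ steps, then $|X_0|+|Y_0|\le2q+2$. The tree and the sets $X_0$ and $Y_0$
let us generate the $f_i$ and $b_i$ alternately, so the addition takes $\Oh(1+q+r)$ time.

During a search $u$ never moves earlier and $z$ never moves later. Hence every vertex
used as $u$ precedes every vertex used as $z$, and the new arc creates the first path from
the latter to the former. These pairs contribute at least $q^2$ to $T$. By the
Cauchy--Schwarz inequality, the sum of $q$ over all additions is at most $\sqrt{mT}$.

An {\em inversion} is a pair $(x,y)$ with $x$ before $y$ and $\lambda(x)>\lambda(y)$.
Updates of the guide create at most $I$ inversions. Reordering creates none, since every
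label in $F$ is at least every label in $B$. Suppose a reordering removes $i$ inversions.
In Case~1, $i\ge r^2$. In Case~2, if $g'$ is at or after $g$, then every vertex of
$Y\setminus Y_0$ has label less than $\mu$, so $i\ge r(r-|Y_0|)$. If $g'$ is before $g$,
then every vertex of $X\setminus X_0$ has label greater than $\mu$, so
$i\ge r(r-|X_0|)$. Thus $r\le\sqrt i+|X_0|+|Y_0|$ in all cases. The sum of $\sqrt i$ over
all additions is at most $\sqrt{mI}$. \qed
\end{proof}

We therefore want a guide with drift $\Oh(n^2)$ and small tie weight. The labels of
\cite{BC} do not suffice. With $R$ sampled vertices each label changes up to $R$ times, and
each change can pass almost every other vertex, so the drift can be of order $n^2R$. We
shall instead build labels whose frequently changing parts matter only within small sets.

\section{Stable Weights via Damped Scaling}\label{sec:weights}

This section concerns undirected graphs only. Let $N=3n$, $L=\ln N$, and $\theta=1-1/L$.
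Given a graph with at most $N$ nodes and a parameter $k\ge L$, we define the {\em weight}
$\omega_x$ and the {\em load} $W_x$ of each node $x$ by
\begin{equation}\label{eq:fixed}
  \omega_x=e^{-\theta h_x},\qquad h_x=\ln(1+W_x),\qquad
  W_x=\frac1k\sum_{u\text{ adjacent to }x}\omega_u .
\end{equation}
This is a symmetric form of Sinkhorn's matrix scaling \cite{Sinkhorn}, damped by an
exponent as in \cite{CPSV}. The equations say that $h$ is a fixed point of a map that
contracts the maximum norm by the factor $\theta$. Hence there is a unique solution, and
\begin{equation}\label{eq:perturb}
  \text{a vector that the map moves by at most $\eta$ is within $\eta L$ of $h$.}
\end{equation}
Since $0\le h_x\le L$, the quantity $\pi_x=\omega_x(1+W_x)=e^{h_x/L}$ satisfies
\begin{equation}\label{eq:pi}
  1\le\pi_x\le e .
\end{equation}

A {\em step} adds an isolated node, adds an edge, or deletes a node with its edges. The
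point of the next lemma is that its bound does not depend on the number of edges added.

\begin{lemma}\label{lem:stable}
A step changes $h_x$ by at most $1$ for each node $x$ present before and after it. Over a
sequence of steps that starts with no nodes and adds $E$ nodes, the sum of the absolute
values of all these changes is $O(EL^2)$.
\end{lemma}

\begin{proof}
On the surviving nodes, the new map moves the old solution by at most $1/k$. The first
statement follows from (\ref{eq:perturb}).

For the second, write $W_x=\sum_u a_{ux}\omega_u$, with symmetric coefficients
$a_{ux}\in[0,1/k]$, and carry out each step continuously. To add an edge, raise its
coefficient from $0$ to $1/k$. To delete a node, multiply its coefficients by a factor $s$
that falls from $1$ to $0$, and then discard it. The solution is differentiable by the
implicit function theorem, because the derivative of the map has norm at most $\theta<1$.
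Differentiating $e^{h_x}=1+W_x$ and multiplying by $\omega_x$ gives
\begin{equation}\label{eq:diff}
  \pi_x\,dh_x+\theta\sum_u a_{ux}\omega_u\omega_x\,dh_u=\sum_u\omega_u\omega_x\,da_{ux}.
\end{equation}
Let $d\sigma$ be the sum of the right-hand sides over all $x$. Its terms all have the same
sign during a step. We have $\sum_x a_{ux}\omega_u\omega_x=\pi_u-\omega_u\le\pi_u$. Taking
absolute values in (\ref{eq:diff}) and summing gives
$(1-\theta)\sum_x\pi_x|dh_x|\le|d\sigma|$, and so
\begin{equation}\label{eq:variation}
  \sum_x|dh_x|\le L\,|d\sigma| .
\end{equation}
Summing (\ref{eq:diff}) without absolute values gives $d\sigma=d\Phi$, where
\[
  \Phi=\sum_x\int_0^{h_x}\bigl((1+\theta)e^{t/L}-\theta e^{-\theta t}\bigr)\,dt .
\]
An isolated node contributes zero to $\Phi$, and $0\le\Phi\le2eLE$.

The potential $\Phi$ decreases only during deletions. While $x$ is being deleted,
$|d\sigma|=2\omega_xW_x\,|ds|/s$ and $\omega_xW_x\le\min\{e,sN\}$. A deletion therefore
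lowers $\Phi$ by at most $2+2eL$. The total decrease of $\Phi$ is $O(EL)$, and hence so is
the total increase. Now integrate (\ref{eq:variation}). \qed
\end{proof}

\section{A Guide via Recursive Sampling}\label{sec:sampling}

We classify the vertices by their sampled ancestors and descendants, and then refine each
part with a denser sample. A part whose vertices are related to a common sample is small,
so it can afford frequent changes. The difficulty is the part related to no sample, which
can be large at every depth. We use the weights to limit how often vertices enter it.

We assume for now that $m$ is known. To account for uneven degrees, let $d=\lceil m/n\rceil$
and give each vertex $x$ a set of $1+\lfloor\deg(x)/d\rfloor$ {\em copies}, creating them as
the degree grows. There are at most $N=3n$ copies, and the degree of a vertex is less than $d$
times its number of copies. One copy is an {\em ancestor} of another, and the latter a
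{\em descendant} of the former, if they belong to distinct vertices and the first vertex
reaches the second. Two such copies are {\em related}.

Let $b=2^{\lceil\sqrt{\log n\log\log n}\,\rceil}$, $c_j=N/b^j$, and
$\ell=\lceil KL^3\rceil$, where $K$ is a large constant. The construction has one more
parameter $R$, which is either $m^{1/3}$ or $\infty$.

A label is a sequence of {\em keys}, and labels are compared lexicographically. A {\em group}
$C$ of depth $j$ is named by a sequence of $j$ keys. At any time it contains the vertices whose
labels begin with this sequence, together with their copies. Let $H_C$ be the undirected graph
on the copies in $C$ in which related copies are adjacent. Each group has a fixed {\em capacity}
$s(C)\ge c_j$. The root, of depth zero, has capacity $N$. We shall ensure that
\begin{equation}\label{eq:invariant}
  \text{$H_C$ always has at most $s(C)$ nodes and maximum degree at most $c_j$.}
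\end{equation}
A group is a {\em leaf} if it is {\em thin} ($c_j<2b\ell$), {\em small} ($s(C)\le N/R$), or
{\em sparse} ($c_j\le s(C)/R$). If $R=\infty$, every leaf is thin.

We split a group $C$ of depth $j$ that is not a leaf as follows. Let $k=c_{j+1}/2$ and
$\rho=\ell/k=2b\ell/c_j\le1$. Each copy is a {\em pivot} for depth $j$ with probability $\rho$,
and has a {\em threshold} for depth $j$ that is uniform in $[0,1]$. These choices are independent
and are made once. Let $\hat h$ and $\hat\omega$ solve (\ref{eq:fixed}), with parameter $\ell$, on
the subgraph of $H_C$ induced by the pivots. A pivot $p$ is {\em active} if its threshold is at
most $\hat\omega_p$.

For a vertex $x$ of $C$, let $A(x)$ and $D(x)$ be the sets of pivots in $C$ that are,
respectively, ancestors and descendants of its copies. Let $\alpha(x)$ be $1$ if $A(x)$ contains an
active pivot and $0$ otherwise. Define $\beta(x)$ from $D(x)$ in the same way. If both are zero, then
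$x$ and its copies are {\em quiet}, and the next key of $x$ is $(0,0)$. Otherwise its next key is
\[
  \bigl(\alpha(x)-\beta(x),\ \alpha(x),\ |A(x)|-|D(x)|,\ A(x),\ D(x)\bigr).
\]
Keys are compared lexicographically, with sets written as sorted lists. The quiet child of $C$ has
capacity $s(C)$. Every other child has capacity $c_j$.

A label ends on reaching a leaf, except that in a small leaf we append one more key, the
{\em score}. If $R$ is finite, make each copy a {\em marker} independently with probability
$\min\{1,KLR/N\}$. The score of a vertex is the number of markers that are ancestors of its
copies, minus the number that are descendants, counted in the whole graph.

\begin{lemma}\label{lem:isguide}
The labels form a guide, no matter which pivots are active.
\end{lemma}

\begin{proof}
Along an arc inside a group, $A$ and $\alpha$ can only grow, and $D$ and $\beta$ can only shrink.
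Either $\alpha-\beta$ increases, or $\alpha$ and $\beta$ are both unchanged. In the latter case both
ends are quiet, or $|A|-|D|$ increases, or the keys are equal. Scores also cannot decrease along an
arc. Initially all vertices are quiet and all scores are zero. \qed
\end{proof}

In the analysis we use several events that each fail with probability at most $n^{-K'}$, where $K'$
can be made as large as we like by the choice of $K$. We say that they hold {\em with high
probability}. The algorithm always runs in polynomial time, with an exponent independent of $K$, so
runs with a failure add a negligible amount to the expected time. We count such runs as zero in
expectations.

Let $E(C)$ be the number of times a copy enters $C$, where the creation of a copy counts as an entry.
An edge of $H_C$ disappears only when one of its ends leaves. Thus (\ref{eq:invariant}) implies that
\begin{equation}\label{eq:edges}
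  \text{at most $c_jE(C)$ edges are ever created in $H_C$.}
\end{equation}
In the next lemma we fix the random choices for depths less than $j$. This fixes the whole history of
every group of depth $j$, independently of the pivots and thresholds for depth $j$.

\begin{lemma}\label{lem:split}
Let $C$ be a group of depth $j$ that satisfies {\rm(\ref{eq:invariant})} and is not a leaf. With high
probability its children satisfy {\rm(\ref{eq:invariant})}. For some $P=O(L^5)$, the expected number
of entries into all its children is at most $bP\,E(C)$, and the expected number into its quiet child
is at most $P\,E(C)$.
\end{lemma}

\begin{proof}
Break each update of $H_C$ into steps: first the node deletions, then the node additions, then the
edge additions. This gives polynomially many graphs. In each of them define $\hat h$, $\hat\omega$,
and active pivots as above, and call a node quiet if it has no active neighbor. Also let $h$, $\omega$,
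and $W$ solve (\ref{eq:fixed}) on the whole graph with parameter $k$. These last values do not depend on
the pivots, and the algorithm never computes them.

For a node $x$, let $Z_x$ be the sum of $\omega_p$ over the pivots $p$ adjacent to $x$. It is a sum of
independent terms in $[0,1]$ with mean $\rho kW_x=\ell W_x$. By a Chernoff bound, with high probability
\[
  |Z_x/\ell-W_x|\le(1+W_x)/(10L)
\]
for every node of every graph. Then the map that defines $\hat h$ moves the restriction of $h$ to the
pivots by at most $1/(5L)$. By (\ref{eq:perturb}), $\hat\omega_p$ is within a factor of $e^{1/5}$ of
$\omega_p$ for every pivot $p$.

Call $x$ {\em light} if $W_x\le1$. If $x$ is not light, then $Z_x\ge4\ell/5$, so the values
$\hat\omega_p$ of its adjacent pivots sum to at least $\ell/2$. It is then quiet with probability at most
$e^{-\ell/2}$. Hence with high probability every quiet node is light. A light node has weight at least
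$1/2$, so by (\ref{eq:pi}),
\begin{equation}\label{eq:light}
  \text{a node $x$ has at most $2kW_x\le2ek/\omega_x$ light neighbors.}
\end{equation}

\smallskip\noindent{\em The invariant.}
By (\ref{eq:light}) the quiet child has maximum degree at most $2k=c_{j+1}$, and it has no more nodes
than $C$. The copies in any other child are all adjacent to a common pivot, so there are at most $c_j$ of
them. Let $x$ be one of them, and let $u$ be a minimal ancestor of $x$ in the child, if there is one.
Consider the copies in $C$ that are ancestors of $x$ but not of $u$. They include all ancestors of $x$ in
the child, and they include no pivot. A fixed set of more than $k$ copies avoids the pivots with
probability at most $e^{-\ell}$. By a union bound over all pairs and times, with high probability $x$ has at
most $k$ ancestors in the child. The same holds for descendants.

\smallskip\noindent{\em Entries into all children.}
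A copy that stays in $C$ changes its key only if an edge joining it to a pivot appears or disappears, or an
adjacent pivot changes status. By (\ref{eq:edges}) the first cause accounts for $O(\rho c_jE(C))$ changes in
expectation. Given the pivots, a step changes the status of a surviving pivot $p$ with probability
$|\Delta\hat\omega_p|\le|\Delta\hat h_p|$. The expected number of entries of pivots is $\rho E(C)$. By
Lemma~\ref{lem:stable}, there are $O(\rho E(C)L^2)$ status changes in expectation, and each affects at most
$c_j$ copies. Since $\rho c_j=2b\ell$, the total is $O(bL^5E(C))$, including the entries into $C$ itself.

\smallskip\noindent{\em Entries into the quiet child.}
Suppose a copy stays in $C$ and becomes quiet. Then in some step it loses its last active neighbor $p$, and it
is light after that step. We charge the entry to $p$ and that step, and bound the expected charge given the
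pivots.

If $p$ survives the step, let primes denote the values afterward. Since $|\Delta\hat h_p|\le1$, the probability
that $p$ becomes inactive is $O(\hat\omega'_p|\Delta\hat h_p|)$. By (\ref{eq:light}) it then has
$O(k/\hat\omega'_p)$ light neighbors. Its expected charge is $O(k|\Delta\hat h_p|)$.

If the step deletes $p$, then $p$ was active with probability $\hat\omega_p$. By the first statement of
Lemma~\ref{lem:stable}, a node that is light after the step had weight at least $1/(2e)$ before it. Hence $p$ had
at most $2ekW_p=O(k/\hat\omega_p)$ such neighbors. Its expected charge is $O(k)$.

By Lemma~\ref{lem:stable} the charges total $O(k\rho E(C)L^2)=O(L^5E(C))$ in expectation. Entries into $C$ add at
most $E(C)$. \qed
\end{proof}

\begin{lemma}\label{lem:drift}
The expected value of $M=\sum_C E(C)s(C)$, summed over all groups, is $\Oh(n^2)$. So is the expected drift.
\end{lemma}

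\begin{proof}
Let $E_j$ and $M_j$ be the expected sums of $E(C)$ and of $E(C)s(C)$ over the groups of depth $j$. Then $E_0\le N$
and $M_0\le N^2$. The root satisfies (\ref{eq:invariant}), so Lemma~\ref{lem:split} applies at each depth in turn
and gives
\[
  E_{j+1}\le bPE_j,\qquad M_{j+1}\le PM_j+bPE_jc_j .
\]
Hence $E_jc_j\le P^jN^2$ and $M_j\le(1+jb)P^jN^2$. The depth is $O(\log n/\log b)$, so $P^j=\Oh(1)$. This bounds $M$.

Suppose an update changes the comparison between $\lambda(x)$ and $\lambda(y)$. Let $C$ be the deepest group that
contains both vertices both before and after the update. If $C$ is not a leaf, one of the two has entered a new child
of $C$, and the other is among the at most $s(C)$ vertices of $C$. By Lemma~\ref{lem:split} such changes number
$O(bP\sum_jM_j)=\Oh(n^2)$ in expectation. If $C$ is a leaf, then it is small and a score has changed. A marker changes
the score of a vertex at most once, so there are $O(nRL)$ score changes in expectation. Each affects $O(N/R)$ pairs.
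\qed
\end{proof}

To bound the tie weight in small leaves we need a lemma of Bernstein and Chechik~\cite{BC}. We include a short proof,
since our copies appear over time. Call a pair of copies $(u,x)$ {\em $\tau$-close} at a given time if $u$ is an
ancestor of $x$, at most $\tau$ ancestors of $x$ are not ancestors of $u$, and at most $\tau$ descendants of $u$ are
not descendants of $x$.

\begin{lemma}\label{lem:close}
For $\tau\ge1$, only $O(N\tau\log N)$ pairs are ever $\tau$-close.
\end{lemma}

\begin{proof}
List the copies in an order consistent with the final graph, and halve the list recursively. It suffices to show that
a segment with first half $U$ and second half $U'$ has at most $(4\tau+1)(|U|+|U'|)$ such pairs in $U\times U'$. A copy
in $U$ {\em expires} when it first has more than $\tau$ descendants in $U$. A copy in $U'$ expires when it first has more
than $\tau$ ancestors in $U'$. While a pair in $U\times U'$ is close, neither member has expired. Assign the pair to a
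member that expires no later than the other, allowing an infinite expiry time.

Let $(u_1,x),\ldots,(u_q,x)$ be the pairs assigned to $x\in U'$, in the order in which they first become close. When
$(u_i,x)$ becomes close, $u_1,\ldots,u_{i-1}$ are ancestors of $x$, so all but $\tau$ of them are ancestors of $u_i$. When
$(u_q,x)$ becomes close, there are thus at least $\binom q2-q\tau$ related pairs among the $u_i$. No $u_i$ has expired by
then, so there are at most $q\tau$. Hence $q\le4\tau+1$. The argument for $U$ is symmetric. \qed
\end{proof}

\begin{lemma}\label{lem:ties}
The expected tie weight is $\Oh(n^2+m^2/R)$.
\end{lemma}

\begin{proof}
In a thin leaf each vertex has fewer than $2b\ell$ flat arcs. A pair of vertices contributes at most once, so thin leaves
contribute $\Oh(n^2)$. In any other leaf, a pair of vertices contributes at most $d^2$ times the number of pairs of their
copies, and these pairs are newly related. It suffices to show that there are $\Oh(n^2/R)$ such pairs of copies.

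In a sparse leaf $C$ there are at most $c_jE(C)\le E(C)s(C)/R$ of them, by (\ref{eq:edges}). The sum is at most $M/R$. In a
small leaf, related copies with the same score have the same markers as ancestors and as descendants. With high probability
every such pair is $(N/R)$-close, by a union bound over all pairs and times. Lemma~\ref{lem:close} finishes the proof. \qed
\end{proof}

\section{Implementation}\label{sec:impl}

We now show how to keep the labels current. We store the nonempty groups in a dictionary indexed by their names. For each group
we store, at each of its vertices, the list of incident arcs with both ends in the group; we call these arcs {\em internal}.
For a group that is not a leaf we also store each related pair of a pivot and a vertex, in a list at the pivot and in the set
$A$ or $D$ of the vertex. With high probability these sets have size $O(\rho c_j)=\Oh(1)$, and a group has $O(\rho s(C))$ pivots.
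In particular, labels can be formed and compared in $\Oh(1)$ time.

After an arc addition we create any new copies and process the affected groups in order of depth. For a group $C$ that is not a
leaf, we do the following.
\begin{enumerate}
\item Delete the stored pairs that involve a departed vertex or pivot.
\item Pass pivots forward along internal arcs. The head of a newly internal arc receives the pivots at its tail $x$ and those in
$A(x)$. A new pivot is passed along the internal arcs out of its vertex. Whenever a pivot is added to a set $A(x)$, it is passed
along the internal arcs out of $x$. Update the sets $D$ symmetrically.
\item If the graph on the pivots has changed, recompute $\hat\omega$ from scratch, and notify the vertices related to each pivot
whose status changes.
\item Recompute the keys of the vertices touched so far and of those that have just entered. Put these vertices in the proper
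children. For each vertex that enters a child, scan its internal arcs in $C$ to find its internal arcs in the child.
\end{enumerate}
Step~2 finds all related pairs, because a path between two vertices of a group stays in the group. In Step~3 we iterate the map of
Section~\ref{sec:weights} $O(L^2)$ times, using $O(\log n)$-bit numbers. This makes the error smaller than any chosen inverse
polynomial, so with high probability every pivot gets the status that exact arithmetic would give it. By Lemma~\ref{lem:isguide}, a
wrong status cannot affect correctness.

If $R$ is finite, we also keep a forward and a backward search from each marker in the whole graph, and extend them as arcs arrive.
We rescan the arcs of a vertex when its score changes. This takes $\Oh(m)$ time per marker, and $\Oh(mR)$ expected time in all.

\begin{lemma}\label{lem:impl}
The expected time to maintain the guide is $\Oh(n^2)$ if $R=\infty$, and $\Oh(m^{4/3})$ if $R=m^{1/3}$.
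\end{lemma}

\begin{proof}
Consider a group $C$ of depth $j$ that is not a leaf. A vertex has at most $\min\{c_j,d\}$ internal arcs per copy. Charge each
deletion to the corresponding insertion. In Step~2, an arc costs $\Oh(1)$ when it becomes internal, which happens when it is added or
when one of its ends enters. A new pair of a pivot and a vertex costs a scan of the internal arcs of the vertex. By (\ref{eq:edges}),
the expected number of new pairs of a pivot and a copy is $O(\rho c_jE(C))=\Oh(E(C))$. By Lemma~\ref{lem:split} and its proof, the
expected numbers of notifications and of entries into children are also $\Oh(E(C))$.

The expected number of changes to the graph on the pivots is at most $2\rho E(C)+\rho^2c_jE(C)=\Oh(E(C)/c_j)$. This graph has
$\Oh(s(C)/c_j)$ nodes and edges, which bounds the time for one recomputation. The expected time, apart from the markers, is therefore
$\Oh(m)$ plus $\Oh(1)$ times the expectation of
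\[
  \sum_{C\text{ not a leaf}}E(C)\left(\min\{c_j,d\}+\frac{s(C)}{c_j^2}\right).
\]
The sum is at most $2M$, which gives the first bound. If $R$ is finite, every group in the sum has $s(C)>N/R$ and
$c_j>s(C)/R>N/R^2$. The sum is then at most $M(dR/N+R^4/N^2)$, whose expectation is $\Oh(mR+R^4)$. For $R=m^{1/3}$ this is
$\Oh(m^{4/3})$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
There is a local algorithm that maintains a topological order during $m$ arc additions, and detects the first cycle, in
$\Oh(nm^{1/2}+\min\{m^{4/3},n^2\})$ expected total time.
\end{theorem}

\begin{proof}
Take $R=m^{1/3}$ if $m\le n^{3/2}$, and $R=\infty$ otherwise. The method is correct by Theorem~\ref{thm:correct} and
Lemma~\ref{lem:isguide}. Lemma~\ref{lem:impl} bounds the time spent by the guide, and hence the number of label changes. By
Lemmas~\ref{lem:drift} and~\ref{lem:ties} and the concavity of the square root, the remaining terms in Lemma~\ref{lem:time} have
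expectation $\Oh(nm^{1/2}+m^{3/2}/R^{1/2})$. The last term is $m^{4/3}$ in the first case and zero in the second.

If $m$ is unknown, start with the estimate $n$ and double it whenever it is exceeded. Each time, replay the existing arcs into a new
guide and a new cycle detector, leaving the order as it is. The inversions present after the replay are counted in the drift of the new
guide. This multiplies the bound by $O(\log n)$ at most. \qed
\end{proof}

\section{Maintenance of Explicit Ranks}\label{sec:ranks}

Suppose now that the order must be stored as an array of the $n$ vertices together with its inverse. We can no longer move a vertex
without displacing another. We keep the guide, with $R=\infty$, and change the reordering so that the moved vertices exchange positions
among themselves, as in the algorithm of Pearce and Kelly~\cite{PK}.

Let $(v,w)$ be a new arc with $w$ before $v$. Update the guide and let $\mu=\lambda(v)$. If $\lambda(w)>\mu$, define $F$ and $B$ as in
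Case~1. Otherwise search the flat arcs within the affected region, forward from $w$ and backward from $v$, until nothing more can be
reached. Let $F$ consist of the vertices reached forward, including $w$, and the vertices of the region with labels greater than $\mu$.
Let $B$ consist of the vertices reached backward, including $v$, and the vertices of the region with labels less than $\mu$. Refill the
positions occupied by $F\cup B$ with $B$ followed by $F$, keeping the order within each set.

\begin{theorem}\label{thm:ranks}
There is a local algorithm that maintains a topological numbering of the vertices from $1$ to $n$ under arc additions, and detects the
first cycle, in $\Oh(n^2)$ expected total time.
\end{theorem}

\begin{proof}
The sets $F$ and $B$ are disjoint by acyclicity, and $v\in B$ ends up before $w\in F$. Only vertices of $F$ move later, and only vertices of
$B$ move earlier. An old arc $(x,y)$ with $x\notin F$ and $y\notin B$ therefore stays in order. If $x\in F$, then $y$ is in $F$ or follows
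the region. If $y\in B$, then $x$ is in $B$ or precedes the region. So the new order is topological.

We keep a balanced tree over the positions, storing the minimum and maximum labels of each subtree. With high probability every vertex has
$\Oh(1)$ flat arcs, because every leaf is thin. The reordering thus takes $\Oh(|F|+|B|)$ time.

The new arc creates the first path from $v$ to each vertex reached forward, and the first path to $w$ from each vertex reached backward.
The searches therefore reach $O(n^2)$ vertices in all. Every other vertex of $F$ forms an inversion with $v$, every other vertex of $B$ forms
an inversion with $w$, and the reordering removes these inversions. It creates none. Indeed, if $x$ precedes $y$ beforehand and follows it
afterward, then both are in the region, and either $x\in F$ and $y\notin F$, or $y\in B$ and $x\notin B$. In both cases
$\lambda(x)\ge\mu\ge\lambda(y)$. Hence the sum of $|F|+|B|$ over all additions is $O(n^2+I)$. Lemmas~\ref{lem:drift} and~\ref{lem:impl} give
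the bound. \qed
\end{proof}

\section{Lower Bounds and Other Issues}\label{sec:open}

For $m=\Omega(n)$, Haeupler, Sen, and Tarjan \cite[Section~6]{HST} give an arc sequence on which every local algorithm makes
$\Omega(nm^{1/2})$ vertex moves. Each new order in their example is the only one that locality permits, so the bound holds for randomized
algorithms as well. Theorem~\ref{thm:main} thus shows that the time complexity of local reordering is $n^{1+o(1)}m^{1/2}$ for
$n\le m\le n^{6/5}$, and also for $m=n^{2-o(1)}$.

Katriel's $\Omega(n^2)$ bound \cite{Katriel} for ranks also holds for randomized algorithms, as a simple example shows. Let $n$ be even, and
name the vertices by their initial ranks. Join $1,\ldots,n/2$ into a path, and then add the arcs $(n/2+i,1)$ for $i=1,\ldots,n/2$. Each
affected region consists of the path and the vertex just after it. That vertex must go to the front of the region, which changes the rank of
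every vertex on the path. Theorem~\ref{thm:ranks} is therefore optimal among local algorithms for all $m\ge n$, up to the hidden factor.

The natural goal for lists is a deterministic local algorithm that takes $O(nm^{1/2})$ time for all $m$. We fall short of this in three ways.
We use randomization, we lose a subpolynomial factor, and between $m=n^{6/5}$ and $m=n^2$ we leave a polynomial gap. The gap is largest at
$m=n^{3/2}$, where it is $n^{1/4+o(1)}$. It is due only to the cost of maintaining the guide: with $R=\infty$, the terms $\sqrt{mI}$ and
$\sqrt{mT}$ in Lemma~\ref{lem:time} are already $\Oh(nm^{1/2})$ in expectation at every density. A guide of the same quality that could be
maintained in that much time would close the gap, since cycles can be detected in $m^{1+o(1)}$ time~\cite{CKLMP}.

Our results do not lower the time bound for algorithms that may both reorder anywhere and keep the order implicit. We have not tried to
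minimize space, and we have not treated strong components. It would also be interesting to know how far below $n^2$ the time for explicit ranks
can be pushed on sparse graphs if locality is dropped.

\end{document}
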